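\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,palatino,enumerate,hyperref}

\newtheorem{mydef}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\HC}{\mathbf{HC}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\De}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\go}[1]{\xrightarrow{\;#1\;}}

\title{On the monotonicity of hypercontractive inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mossel, Oleszkiewicz and Sen proved that the $p$-log-Sobolev inequalities of a reversible Markov semigroup get stronger as $p$ increases from $0$ to $2$, and asked whether hypercontractive inequalities are ordered in a similar way. We show that they are not, and that the order is restored when time is doubled. Each inequality at time $t$ implies all those of smaller exponent at time $2t$, with the same correlation parameter, and the factor $2$ is optimal. In particular, contraction of entropy at a single time implies reverse hypercontractivity. The proofs rest on a monotonicity formula for the entropic transportation cost of a jump process.
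\end{abstract}

\tableofcontents

\section{Introduction and statements of the main results}

Hypercontractivity goes back to Nelson \cite{Nel} and Bonami \cite{Bon}, and Gross \cite{Gro} identified its infinitesimal form as the logarithmic Sobolev inequality. Borell \cite{Bor} found that for exponents below $1$ the inequality holds in the opposite direction. This reverse form bounds from below the probability of passing between two sets, which makes it useful in the study of mixing, social choice and correlation distillation. Its theory for Markov chains was developed by Mossel, Oleszkiewicz and Sen \cite{MOS}. This article answers a question that they left open.

Let $(P_t)_{t\ge0}$ be a reversible Markov semigroup on a finite probability space $(\Omega,\mu)$. Given $\rho\in(0,1)$ and $p\in\mathbb R$, define $q$ by $q-1=(p-1)/\rho^2$. We write $\HC(p,\rho,t)$ for the statement that, for all $f>0$,
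\begin{equation}\label{hc}
\begin{cases}
\|P_tf\|_q\le\|f\|_p & \text{if } p>1,\\
\Ent(P_tf)\le\rho^2\Ent(f) & \text{if } p=1,\\
\|P_tf\|_q\ge\|f\|_p & \text{if } p<1.
\end{cases}
\end{equation}
The middle line is the limit of the other two. By duality, nothing is lost by assuming $1-\rho\le p\le1+\rho$.

Taking $\rho=e^{-2t/C}$ and differentiating at $t=0$ gives the $p$-log-Sobolev inequality with constant $C$, and the range of exponents becomes $[0,2]$. The main theorem of \cite{MOS} says that these infinitesimal inequalities are ordered: the one of exponent $p_0$ implies the one of exponent $p\le p_0$, with the same constant.

Two open problems about this ordering are raised in \cite[Section 12]{MOS}. The first asks on which intervals the $p$-log-Sobolev inequalities are equivalent, and was solved by Polaczyk \cite{Pol}. The second asks whether hypercontractive inequalities have a similar monotonicity property. It is posed informally, and we read it as asking whether $\HC(p_0,\rho,t)$ implies $\HC(p,\rho,t)$ for $p\le p_0$. To our knowledge it has not been answered.

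We prove that this implication is false, whereas
\begin{equation}\label{main}
\HC(p_0,\rho,t)\ \Longrightarrow\ \HC(p,\rho,2t)\qquad\text{for all } 1-\rho\le p\le p_0\le1+\rho .
\end{equation}
No smaller universal constant can replace $2$. We also prove that exponential decay of entropy with a delay,
\[
\Ent(P_sf)\le e^{-\lambda(s-s_0)}\Ent(f)\qquad(s\ge0,\ f>0),
\]
implies
\[
\|P_tf\|_q\ge\|f\|_p\qquad\text{for } q<p<1,\quad t\ge2s_0+\frac1\lambda\log\frac{1-q}{1-p}.
\]
Again the factor $2$ is optimal. The case $s_0=0$ is the theorem of \cite{MOS} that the modified log-Sobolev inequality implies reverse hypercontractivity.

The known route from one inequality in \eqref{hc} to a reverse one passes through a log-Sobolev inequality \cite{Bak,DSC,MOS}. For $p_0>1$ it multiplies time by a factor that blows up as $p_0\to1$ or $\rho\to0$. For $p_0=1$ it is not available, since entropy can contract long before the time scale of the modified log-Sobolev inequality \cite{STY}. The closest precedent for the factor $2$ is the comparison of separation with total variation distance \cite{AD}. Our extremal example is a two-sided biased walk, a standard test case for that comparison; see also \cite{HLP}.

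We work with the dual, entropic form of \eqref{hc}. The link between hypercontractivity and entropy contraction is due to Ahlswede and G\'acs \cite{AG}, and entropic forms of the reverse inequalities appear in \cite{Kam,BN}. For diffusions, Conforti and Ripani \cite{CR} expressed the range $q\le0\le p$ as an upper bound on the entropic transportation cost $\cT_t$, and noted that $t\cT_t$ increases with $t$. We prove a monotonicity formula of this kind for all reversible chains. It turns one inequality at time $t$ into a family of inequalities at shorter times, which can then be composed. As in \cite{MOS} the state space is finite, and no constant in our bounds depends on it.

\subsubsection*{Organization of the article}
The rest of Section 1 sets up the duality. Section 2 begins with the monotonicity formula, Theorem \ref{speed}, from which we derive the family of inequalities in Proposition \ref{family}. The implication \eqref{main} is Theorem \ref{mono}, delayed entropy decay is treated in Theorem \ref{delay}, and optimality in Theorem \ref{sharp}. The classical facts that we use are stated in the appendix.

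\subsection{The entropic transportation cost}

Let $\Omega$ be finite with at least two points, and let $\mu$ have full support. The generator is
\[
Lf(x)=\frac1{\mu(x)}\sum_y c(x,y)\big(f(y)-f(x)\big),\qquad c(x,y)=c(y,x)\ge0,
\]
and $P_t=e^{tL}$. We assume irreducibility, without which none of the inequalities \eqref{hc} holds. For $f>0$ we put
\[
\|f\|_p=\Big(\int f^p\De\mu\Big)^{1/p},\quad \|f\|_0=\exp\int\log f\,\De\mu,\quad \Ent(f)=\int f\log\frac f{\|f\|_1}\,\De\mu .
\]
Relative entropy is denoted by $H(\cdot|\cdot)$, and $H(\nu)=H(\nu|\mu)$. The contraction coefficient
\[
\eta(t)=\sup_{\nu\ne\mu}\frac{H(\nu P_t)}{H(\nu)}\in(0,1]
\]
is submultiplicative in $t$, and $\HC(1,\rho,t)$ means $\eta(t)\le\rho^2$.

Let $R_t(x,y)=\mu(x)P_t(x,y)$. For probability measures $\nu,\nu'$, the entropic transportation cost $\cT_t(\nu,\nu')$ is the minimum of $H(\pi|R_t)$ over their couplings $\pi$. We mostly use
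\[
F_t(\nu,\nu')=\cT_t(\nu,\nu')-H(\nu),
\]
which by Theorem \ref{schr} has the representation
\begin{equation}\label{dual}
F_t(\nu,\nu')=\sup_{f>0}\Big\{\int\log f\,\De\nu'-\int\log P_tf\,\De\nu\Big\}.
\end{equation}
It follows that $F_t\ge0$, that $F_t(\nu,\nu P_t)=0$, and that $F_{s+t}(\nu,\nu'')\le F_s(\nu,\nu')+F_t(\nu',\nu'')$. Since $R_t$ is symmetric,
\begin{equation}\label{sym}
F_t(\nu',\nu)=F_t(\nu,\nu')+H(\nu)-H(\nu').
\end{equation}

\subsection{The connection with reverse hypercontractivity}

For $a\in(0,\infty)$ and $b\in(0,\infty]$ we write
\[
a\go{t}b\qquad\text{if}\qquad\|P_tf\|_{1/(1+b)}\ge\|f\|_{1/(1+a)}\quad\text{for all }f>0 .
\]
Such statements compose, and their times add. By Jensen's inequality they remain true if $a$ or $t$ is increased, or if $b$ is decreased. The next lemma is a version of the dualities in \cite{Kam,BN,CR}.

\begin{lemma}\label{duality}\
\begin{enumerate}[(i)]
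\item We have $a\go{t}b$ if and only if for every $\nu$ of full support there is $\nu'$ with
\begin{equation}\label{primal}
F_t(\nu,\nu')+bH(\nu')\le aH(\nu).
\end{equation}
For $b=\infty$ this means $F_t(\nu,\mu)\le aH(\nu)$.
\item For all $a>0$ we have $a\go{t}a/\eta(t)$.
\item Suppose that $a_1\go{t_1}\infty$ and $a_2\go{t_2}\infty$. Put $p=1/(1+a_1)$, $r=1/(1+a_2)$ and $q=r/(r-1)$. Then $\|P_{t_1+t_2}f\|_q\ge\|f\|_p$ for all $f>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b<\infty$, $p=1/(1+a)$ and $q=1/(1+b)$. By \eqref{sym}, inequality \eqref{primal} reads $F_t(\nu',\nu)+H(\nu')/q\le H(\nu)/p$. We have
\[
\min_{\nu'}\Big\{F_t(\nu',\nu)+\frac{H(\nu')}q\Big\}=\sup_{f>0}\Big\{\int\log f\,\De\nu-\log\|P_tf\|_q\Big\}.
\]
This follows from \eqref{dual}, Lemma \ref{gibbs} and the minimax theorem, which applies because the functional is concave in $\log f$ and convex and continuous in $\nu'$. So the condition in (i) says that $\int\log f\,\De\nu-H(\nu)/p\le\log\|P_tf\|_q$ for all $f$ and $\nu$. The supremum of the left side over $\nu$ is $\log\|f\|_p$. For $b=\infty$ the argument is the same with $\nu'=\mu$.

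For (ii), take $\nu'=\nu P_t$. For (iii), reversibility and Jensen's inequality give
\[
\int g\,P_{t_1+t_2}f\,\De\mu\ge\|P_{t_2}g\|_0\,\|P_{t_1}f\|_0\ge\|g\|_r\|f\|_p ,
\]
and Lemma \ref{holder} concludes the proof.
\end{proof}

\section{Hypercontractive inequalities and their ordering}

\begin{mydef}
Let $0<\rho<1$, $t>0$ and $1-\rho\le p\le1+\rho$. The semigroup satisfies $\HC(p,\rho,t)$ if \eqref{hc} holds for all $f>0$, with $q=1+(p-1)/\rho^2$.
\end{mydef}

This property persists when $t$ is increased. Throughout the section we write
\[
\ell=\log\frac1\rho,\qquad \sigma_k=\frac{1+k}{1-k},\qquad\sigma=\sigma_\rho=\coth\frac\ell2,\qquad\gamma(K)=\frac{(K-1)^2}{4K}.
\]

\subsection{Changing the speed of a curve of measures}

For $A,B>0$ define
\[
\Phi_{A,B}(j)=\sup_{w\in\mathbb R}\big\{jw-A(e^w-1)-B(e^{-w}-1)\big\}.
\]
This is the usual large deviation cost of a net current $j$ across an edge \cite{MPR}.

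\begin{lemma}\label{edge}
Let $\Phi=\Phi_{A,B}$ and $j_0=A-B$. Then
\begin{align}
\sqrt{\Phi(Kj)}&\le\tfrac{K+1}2\sqrt{\Phi(j)}+\tfrac{K-1}2\sqrt{\Phi(-j)}&&(K\ge1,\ j\in\mathbb R),\label{edge1}\\
\Phi(Kj_0)&\le\tfrac14(K-1)^2(A-B)\log(A/B)&&(K\ge0).\label{edge2}
\end{align}
\end{lemma}

\begin{proof}
The optimal $w$ solves $j=Ae^w-Be^{-w}$. Hence $\Phi(j_0)=\Phi'(j_0)=0$, and $\Phi''(j)=(j^2+4AB)^{-1/2}$ decreases with $|j|$. By Taylor's formula,
\[
\Phi(j)=(j-j_0)^2m(j),\qquad m(j)=\int_0^1(1-s)\,\Phi''\big((1-s)j_0+sj\big)\De s .
\]
Suppose first that $jj_0\ge0$. Then $m(Kj)\le m(j)\le m(-j)$, and \eqref{edge1} follows from
\[
Kj-j_0=\tfrac{K+1}2(j-j_0)+\tfrac{K-1}2(j+j_0).
\]
The substitution $w\mapsto\log(B/A)-w$ shows that $\Phi(j)-\Phi(-j)=j\log(B/A)$. Therefore replacing $j$ by $-j$ changes the squares of the two sides of \eqref{edge1} by the same amount, $K(\Phi(-j)-\Phi(j))$. This settles the case $jj_0<0$.

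For \eqref{edge2}, note that $m(Kj_0)\le m(0)$, so that $\Phi(Kj_0)\le(K-1)^2\Phi(0)$. Finally, $\Phi(0)=(\sqrt A-\sqrt B)^2\le\frac14(A-B)\log(A/B)$.
\end{proof}

Let $(g_s)_{0\le s\le T}$ be a $C^1$ curve of positive probability densities. A continuous family of antisymmetric functions $j_s(x,y)$ is a \emph{current} for this curve if
\[
\mu(x)\,\partial_sg_s(x)=-\sum_yc(x,y)j_s(x,y).
\]
Put $\cA(g,j)=\frac12\sum_{x,y}c(x,y)\Phi_{g(x),g(y)}(j(x,y))$. For $f>0$, let $f_s=P_{T-s}f$ and $w=\log(f_s(y)/f_s(x))$. Then
\begin{equation}\label{deriv}
\frac{\De}{\De s}\int g_s\log f_s\,\De\mu=\frac12\sum_{x,y}c(x,y)\Big[j_s(x,y)w-g_s(x)(e^w-1)-g_s(y)(e^{-w}-1)\Big].
\end{equation}
Integrating and using \eqref{dual}, we obtain
\begin{equation}\label{action}
F_T(g_0\mu,g_T\mu)\le\int_0^T\cA(g_s,j_s)\,\De s .
\end{equation}
This is the counterpart for chains of the Benamou--Brenier bound for the entropic cost \cite{CGP,GLR}.

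\begin{theorem}[Monotonicity formula]\label{speed}
For all $\nu,\nu'$, $t>0$ and $K\ge1$,
\begin{equation}\label{boost}
\sqrt{F_{t/K}(\nu,\nu')}\le\frac{K+1}{2\sqrt K}\sqrt{F_t(\nu,\nu')}+\frac{K-1}{2\sqrt K}\sqrt{F_t(\nu',\nu)} .
\end{equation}
Consequently $\sqrt{tF_t(\nu,\nu')}+\sqrt{tF_t(\nu',\nu)}$ is nondecreasing in $t$.
\end{theorem}

\begin{proof}
By \eqref{dual}, the finite function $F_t$ is convex and lower semicontinuous, hence continuous along segments. So we may assume that $\nu$ and $\nu'$ have full support. By Theorem \ref{schr} the optimal coupling is $u(x)v(y)R_t(x,y)$ with $u,v>0$. Set $u_s=P_su$, $v_s=P_{t-s}v$ and
\[
g_s=u_sv_s,\qquad j_s(x,y)=u_s(x)v_s(y)-u_s(y)v_s(x).
\]
The curve $g_s\mu$ joins $\nu$ to $\nu'$, and $j_s$ is a current for it.

Take $f=v$ and $T=t$ in \eqref{deriv}. Then $g_s(x)e^w-g_s(y)e^{-w}=j_s(x,y)$, so $w$ attains the supremum defining $\Phi$. Since $\De\nu/\De\mu=uP_tv$, we get
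\[
\int_0^t\cA(g_s,j_s)\,\De s=\int\log v\,\De\nu'-\int\log P_tv\,\De\nu=F_t(\nu,\nu').
\]
Exchanging $u$ and $v$ gives $\int_0^t\cA(g_s,-j_s)\,\De s=F_t(\nu',\nu)$.

The curve $(g_{Ks})_{0\le s\le t/K}$ has current $Kj_{Ks}$, so \eqref{action} yields
\[
F_{t/K}(\nu,\nu')\le\frac1K\int_0^t\cA(g_s,Kj_s)\,\De s .
\]
Now \eqref{boost} follows from \eqref{edge1} and Minkowski's inequality. For the last assertion, add \eqref{boost} to the same inequality with $\nu$ and $\nu'$ exchanged.
\end{proof}

For the heat flow we also need variable speeds, and speeds below $1$.

\begin{lemma}\label{heat}
Let $\nu$ have full support, let $K:[0,T]\to(0,\infty)$ be continuous, and put $s(u)=\int_0^uK$. Then
\[
F_T(\nu,\nu P_{s(T)})\le-\int_0^T\gamma(K(u))\,\frac{\De}{\De u}H(\nu P_{s(u)})\,\De u .
\]
\end{lemma}

\begin{proof}
The density $g_u$ of $\nu P_{s(u)}$ has current $K(u)(g_u(x)-g_u(y))$, and
\[
-\frac{\De}{\De u}H(g_u\mu)=\frac{K(u)}2\sum_{x,y}c(x,y)\big(g_u(x)-g_u(y)\big)\log\frac{g_u(x)}{g_u(y)} .
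\]
Apply \eqref{action} and \eqref{edge2}.
\end{proof}

\subsection{From one inequality to a family of inequalities}

In this subsection we assume $\HC(p_0,\rho,1)$ with $1-\rho^2<p_0\le1+\rho$. Taking $t=1$ only amounts to rescaling the generator. Put
\[
q_0=1+\frac{p_0-1}{\rho^2},\qquad h=\frac{\rho q_0}{p_0},\qquad\text{so that}\qquad p_0=\frac{1-\rho^2}{1-h\rho}.
\]
Thus $h\in(0,1]$ increases with $p_0$. It equals $\rho$ when $p_0=1$, and $1$ when $p_0=1+\rho$.

\begin{prop}\label{forward}
If $1<p_0<1+\rho$, then
\[
\eta(1)\le\rho h,\qquad\eta(1/2)\le\rho\,(h+1/h),\qquad\eta(\sigma/\sigma_h)\le h^2 .
\]
\end{prop}

\begin{proof}
Set
\[
\alpha=1-\frac1{p_0}=\frac{\rho(h-\rho)}{1-\rho^2},\qquad\beta=1-\frac1{q_0}=\frac{h-\rho}{h(1-\rho^2)} .
\]
Let $\nu$ have full support and take $f=(\De\nu/\De\mu)^{1/p_0}$. Then $\|P_1f\|_{q_0}\le1$, so $\int\log P_1f\,\De\nu'\le H(\nu')/q_0$ for every $\nu'$ by Lemma \ref{gibbs}. Using $f$ in \eqref{dual} to bound $F_1(\nu',\nu)$, and then \eqref{sym}, we find
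\begin{equation}\label{lower}
F_1(\nu,\nu')\ge\beta H(\nu')-\alpha H(\nu).
\end{equation}

Take $\nu'=\nu P_K$ with $0<K\le1$. Lemma \ref{heat} gives $F_1(\nu,\nu')\le\gamma(K)(H(\nu)-H(\nu'))$, and therefore
\[
\eta(K)\le\frac{\alpha+\gamma(K)}{\beta+\gamma(K)} .
\]
For $K=1$ the right side is $\rho h$. For $K=\sigma/\sigma_h$ we have $\gamma(K)=\frac{(h-\rho)^2}{(1-\rho^2)(1-h^2)}$, and the right side is $h^2$.

Next, take $\nu'=\nu$. Passing through $\nu P_{1/2}$ and using \eqref{sym}, we get $F_1(\nu,\nu)\le H(\nu)-H(\nu P_{1/2})$. Hence \eqref{lower} gives
\[
\eta(1/2)\le1+\alpha-\beta=\frac{\rho(1+h^2-2h\rho)}{h(1-\rho^2)}\le\frac{\rho(1+h^2)}h ,
\]
where the last step uses $\rho(1+h^2)\le2h$.
\end{proof}

For $h<k<1$ define exponents
\[
p(k)=\frac{1-k^2}{1-hk},\qquad q(k)=\frac hk\,p(k).
\]
They satisfy
\[
1-p(k)=\frac{k(k-h)}{1-hk}=k^2\big(1-q(k)\big).
\]
In particular $p(k)$ decreases from $1$ to $0$ as $k$ runs from $h$ to $1$.

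\begin{prop}\label{family}
Let $1-\rho^2<p_0<1+\rho$. For every $k\in[\rho,1)$ with $k>h$, and every $f>0$,
\[
\|P_{\sigma/\sigma_k}f\|_{q(k)}\ge\|f\|_{p(k)} .
\]
\end{prop}

\begin{proof}
We begin with some algebra. Let $H,H',x,y$ be nonnegative numbers with $y^2-x^2=H-H'$. Eliminating $H$, we see that
\begin{equation}\label{goal}
x^2+\Big(\frac1{q(k)}-1\Big)H'\le\Big(\frac1{p(k)}-1\Big)H
\end{equation}
is equivalent to $H'\le\frac{hk}{1-hk}\,y^2-\frac h{k-h}\,x^2$. Put
\[
X_k(x,y)=\frac{ky-x}{\sqrt{1-k^2}},\qquad Y_k(x,y)=\frac{y-kx}{\sqrt{1-k^2}},\qquad C_k=\frac k{(k-h)(1-hk)} .
\]
Expanding the squares shows that \eqref{goal} is also equivalent to
\begin{equation}\label{invariant}
H'\le X_k^2-C_k\,(X_k-hY_k)^2 .
\end{equation}
Since $1/C_k=1+h^2-h(k+1/k)$, the coefficient $C_k$ decreases on $(h,1)$.

Now let $K=\sigma_k/\sigma\ge1$ and
\[
\tilde x=\frac{(K+1)x+(K-1)y}{2\sqrt K},\qquad\tilde y=\frac{(K+1)y+(K-1)x}{2\sqrt K} .
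\]
Then $\tilde y+\tilde x=\sqrt K(y+x)$ and $\tilde y-\tilde x=(y-x)/\sqrt K$, so $\tilde y^2-\tilde x^2=H-H'$. Because $Y_k+X_k=\sqrt{\sigma_k}\,(y-x)$ and $Y_k-X_k=(y+x)/\sqrt{\sigma_k}$, we have
\begin{equation}\label{same}
X_k(\tilde x,\tilde y)=X_\rho(x,y),\qquad Y_k(\tilde x,\tilde y)=Y_\rho(x,y).
\end{equation}

Suppose that $p_0\le1$, and fix $\nu$ of full support. For a suitable $\nu'$ we apply the above to
\[
H=H(\nu),\quad H'=H(\nu'),\quad x^2=F_1(\nu,\nu'),\quad y^2=F_1(\nu',\nu),
\]
which is allowed by \eqref{sym}.

If $p_0<1$, then $(p(\rho),q(\rho))=(p_0,q_0)$. Lemma \ref{duality} provides $\nu'$ for which \eqref{invariant} holds for $(x,y)$ with parameter $\rho$. By \eqref{same} and $C_k\le C_\rho$, it holds for $(\tilde x,\tilde y)$ with parameter $k$.

If $p_0=1$, then $h=\rho$ and we take $\nu'=\nu P_1$. Here $x=0$, so $X_\rho=hY_\rho$, while $H'\le\rho^2H$ gives $X_\rho^2=\rho^2(H-H')/(1-\rho^2)\ge H'$. Again \eqref{invariant} holds for $(\tilde x,\tilde y)$ with parameter $k$.

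In both cases \eqref{goal} holds with $\tilde x$ in place of $x$. Theorem \ref{speed} gives $F_{1/K}(\nu,\nu')\le\tilde x^2$, and Lemma \ref{duality} yields the claim.

Finally, suppose that $p_0>1$. Proposition \ref{forward} gives $\HC(1,h,\sigma/\sigma_h)$. The case just treated, applied with $h$ in place of $\rho$, gives the claim at time $(\sigma/\sigma_h)(\sigma_h/\sigma_k)$.
\end{proof}

\begin{cor}\label{chain}
Let $1-\rho^2<p_0<1+\rho$. Let $p\in(0,1)$ satisfy $p\le p_0$, and put $a=1/p-1$.
\begin{enumerate}[(i)]
\item There are numbers $\ell\ge\delta_1\ge\delta_2\ge\dots>0$ with sum $\frac12\log\frac1{1-p}$ such that, for every $n$, the inequality $\|P_sf\|_q\ge\|f\|_p$ holds with
\[
1-q=(1-p)e^{2(\delta_1+\dots+\delta_n)},\qquad s=\sigma\sum_{i=1}^n\tanh\frac{\delta_i}2 .
\]
\item We have $a\go{s}\infty$ for $s=\frac\sigma4\log(1+\frac1a)$, and hence for $s=\frac\sigma{4a}$.
\item If $p_0\le1$ and $p\le1-\rho$, then $a\go{s}\infty$ for $s=p/(1-\rho^2)$.
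\item If $p_0\le1$, then $a\go{1}a/\rho^2$.
\end{enumerate}
\end{cor}

\begin{proof}
Define $k_1<k_2<\cdots$ by $p(k_1)=p$ and $p(k_{n+1})=q(k_n)$. We have $k_1\ge\rho$, because $p(\rho)=p_0$ if $p_0<1$, and $h\ge\rho$ otherwise. Also $q(k_n)\le(h/k_1)^np\to0$. Put $\delta_n=\log(1/k_n)$, so that $1/\sigma_{k_n}=\tanh(\delta_n/2)$. Composing the inequalities of Proposition \ref{family} proves (i). Letting $n\to\infty$ and using $\tanh u\le u$ proves (ii).

For (iii), let $k=k_n$, $z=\sqrt{1-p(k)}$ and $z'=z/k=\sqrt{1-q(k)}$. The $n$-th step takes time
\[
\sigma\,\frac{z'-z}{z'+z}=\sigma\,\frac{p(k)-q(k)}{(z+z')^2}.
\]
If $z+z'\ge1+\rho$, this is at most $(p(k)-q(k))/(1-\rho^2)$, and the sum over $n$ telescopes to the claimed bound. The increasing function $W(u)=u/(1-u^2)$ satisfies $W(z')=W(z)/h$. Since $h\le\rho$ and $z\ge\sqrt\rho$,
\[
W(z')\ge\frac1{\sqrt\rho\,(1-\rho)}\ge\frac1{2\sqrt\rho\,(1-\sqrt\rho)}\ge W(1+\rho-\sqrt\rho),
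\]
where we used $W(u)\le1/(2(1-u))$. So $z+z'\ge1+\rho$, as needed.

If $p_0=1$, then (iv) follows from Lemma \ref{duality}(ii). If $p_0<1$, put $a_0=1/p_0-1$ and $b_0=1/q_0-1$. Multiply \eqref{primal} for $(a_0,b_0)$ by $a/a_0\ge1$, and use $F_1\ge0$ and $a_0/b_0=\rho h\le\rho^2$.
\end{proof}

\subsection{The monotonicity theorem}

\begin{theorem}[Monotonicity at twice the time]\label{mono}
Let $0<\rho<1$ and $1-\rho\le p\le p_0\le1+\rho$. Then $\HC(p_0,\rho,t)$ implies $\HC(p,\rho,2t)$.
\end{theorem}

\begin{proof}
We may assume that $t=1$ and $p<p_0$. We may also assume that $p_0<1+\rho$. Indeed, $\HC(1+\rho,\rho,1)$ implies $\HC(1+\rho,\tilde\rho,1)$ for every $\tilde\rho\in(\rho,1)$, and we can let $\tilde\rho\downarrow\rho$ in the conclusion.

Let $q=1+(p-1)/\rho^2$. When $q<0$ we put $r=q/(q-1)$, $a_1=1/p-1$ and $a_2=1/r-1$. In that case
\begin{equation}\label{pr}
(1-p)(1-r)=\rho^2,\qquad0<r\le1-\rho\le p,
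\end{equation}
and by Lemma \ref{duality}(iii) it is enough to show that
\begin{equation}\label{two}
a_1\go{t_1}\infty\quad\text{and}\quad a_2\go{t_2}\infty\quad\text{for some times with }t_1+t_2\le2 .
\end{equation}

\medskip\noindent\emph{Case 1: $p\ge1$.}
We have $1-1/p_0=\theta(1-1/q_0)$ with $\theta=\rho h\le\rho$. Riesz--Thorin interpolation with the $L^1$ bound shows that $P_1$ is a contraction from $L^u$ to $L^v$ whenever $1\le v\le q_0$ and $1-1/u=\theta(1-1/v)$. Applying this twice, $P_2$ is a contraction from $L^u$ to $L^q$, where
\[
1-\frac1u=\theta^2\Big(1-\frac1q\Big)\le\frac{p-1}q\le1-\frac1p .
\]
This proves the claim for $p>1$. For $p=1$, Proposition \ref{forward} gives $\eta(2)\le\theta^2\le\rho^2$.

\medskip\noindent\emph{Case 2: $p_0\le1-\rho^2$.}
Here $q<0$, and the hypothesis implies $\|P_1f\|_0\ge\|f\|_{p_0}$. Since $p,r\le p_0$, \eqref{two} holds with $t_1=t_2=1$.

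\medskip
In the remaining cases $p<1$ and $p_0>1-\rho^2$, so Corollary \ref{chain} is available.

\medskip\noindent\emph{Case 3: $q\ge0$.}
By continuity we may take $q>0$. With $a=1/p-1$ and $b=1/q-1$ we have
\[
a=\frac{\rho^2b}{1+(1-\rho^2)b},
\]
and the claim is $a\go{2}b$.

Suppose that $\ell\le2$. In Corollary \ref{chain}(i), let $n$ be the first index with $\delta_1+\dots+\delta_n\ge\ell$. It exists because $1-p<\rho^2$. Each step takes time at most $1$, so we are done if $n\le2$. If $n\ge3$, then $\delta_n<\ell/2$, and the total time is at most
\[
\frac\sigma2\cdot\frac{3\ell}2=\frac32\cdot\frac\ell2\coth\frac\ell2\le\frac32\coth1<2 .
\]

Suppose that $\ell>2$ and $p_0\le1$. Corollary \ref{chain}(iv) gives $a\go{1}a'$ with $a'=a/\rho^2$. If $a'\ge1$, then $a'\go{1}\infty$ by (ii), since $\sigma\le\coth1<4$. If $a'<1$, then $\rho^2b<1$, so $a'/\rho^2\ge b$ and a second use of (iv) suffices.

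Suppose that $\ell>2$ and $p_0>1$. Since $\frac14\coth(1)\log(1+1/0.28)<\frac12$, Corollary \ref{chain}(ii) gives $0.28\go{1/2}\infty$. Put $D_1=\eta(2)$ and $D_2=0.28\,\eta(3/2)$. By Lemma \ref{duality}(ii), $D_1b\go{2}b$ and $D_2\go{2}\infty$. Proposition \ref{forward} gives
\[
\frac{D_1+D_2}{\rho^2}\le\min\big\{h^2,\ e^{-4}(h+1/h)^4\big\}+0.28\,(1+h^2).
\]
The right side is at most $0.49+0.42$ if $h\le0.7$, and at most $0.38+0.56$ if $h\ge0.7$. Hence
\[
\min\{D_1b,D_2\}\le\frac{(D_1+D_2)\,b}{1+b}\le\frac{\rho^2b}{1+b}\le a ,
\]
and the claim follows.

\medskip\noindent\emph{Case 4: $q<0$ and $p_0\le1$.}
By Corollary \ref{chain}(iii) we can take $t_2=r/(1-\rho^2)$. By \eqref{pr}, $a_1/\rho^2=1/(1-\rho^2-r)$. Parts (iv) and (ii), together with $\sigma/4\le1/(1-\rho^2)$, allow us to take
\[
t_1=1+\frac{1-\rho^2-r}{1-\rho^2}=2-t_2 .
\]

\medskip\noindent\emph{Case 5: $q<0$ and $p_0>1$.}
By Corollary \ref{chain}(ii) and \eqref{pr} we can achieve $t_1+t_2=\frac\ell2\coth\frac\ell2$. This is less than $2$ when $\ell\le3.8$, so assume that $\ell>3.8$.

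Put $\tau=\sigma/4\le0.262$, $\kappa=10/9$ and $E_i=\eta(i/2)$. By Proposition \ref{forward},
\[
E_3\le E_1E_2\le\rho^2\min\big\{1+h^2,\ \rho\,(h+1/h)^3\big\}\le\kappa\rho^2 ,
\]
as one sees by separating $h\le1/3$ from $h\ge1/3$. For $0\le i\le3$ let $u_i=E_i/a_1$ and $v_i=E_i/a_2$. By \eqref{pr}, each of $a_1$, $a_2$ and $a_1a_2$ is at least $\rho^2$. Hence
\[
u_iv_{3-i}\le\kappa,\qquad u_3\le\kappa,\qquad v_3\le\kappa .
\]
By Lemma \ref{duality}(ii) and Corollary \ref{chain}(ii), for any $i$ and $j$ we may take
\begin{equation}\label{times}
t_1=\tfrac i2+\tau\log(1+u_i),\qquad t_2=\tfrac j2+\tau\log(1+v_j).
\end{equation}

If $u_i\le4$ and $v_{3-i}\le4$ for some $i$, then $(1+u_i)(1+v_{3-i})\le5+5\kappa/4<6.4$. Since $\tau\log6.4<1/2$, the choice $j=3-i$ in \eqref{times} proves \eqref{two}.

Otherwise $u_0>4$. Let $i\in\{1,2,3\}$ be the first index with $u_i\le4$, and put $j=4-i$. Then $u_{i-1}>4$ and $v_{j-1}>4$. We only use these two inequalities and $i+j=4$, so by symmetry we may assume that $u_i\le v_j$. Set
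\[
\ve=6\tau v_j\le\frac{6\tau\kappa}{u_{i-1}}\le\frac{1.75}{u_{i-1}}\le\frac7{16}.
\]
By \eqref{times} we may take $t_2=j/2+\tau v_j$. To find $t_1$, we move an arbitrary $\nu$ of full support to $\mu$ in three stages.
\begin{itemize}
\item Follow the heat flow for time $(i-1)/2$, at no cost.
\item Cover the next half unit of the heat flow in time $(1-\ve)/2$. By Lemma \ref{heat} the cost is at most
\[
\frac{\ve^2}{4(1-\ve)}\,u_{i-1}\,a_1H(\nu)\le\frac{1.75^2}9\,a_1H(\nu)\le\frac{a_1}2H(\nu).
\]
\item Go from $\nu P_{i/2}$ to $\mu$ in time $2\tau u_i$. By Corollary \ref{chain}(ii) and Lemma \ref{duality}(i), the cost is at most $H(\nu P_{i/2})/(2u_i)\le a_1H(\nu)/2$.
\end{itemize}
Thus $a_1\go{t_1}\infty$ with $t_1=i/2-\ve/2+2\tau u_i$, and $t_1+t_2\le2-\ve/2+3\tau v_j=2$.
\end{proof}

\subsection{Relation with the decay of entropy}

The following estimates were obtained in \cite{MOS}, without the doubling of time, under the modified log-Sobolev inequality.

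\begin{cor}\label{sets}
Suppose that $\eta(t)\le\rho^2$ for one value of $t$. Then $\|P_{2t}f\|_q\ge\|f\|_p$ for all $f>0$ and all $q<p<1$ with $1-p=\rho^2(1-q)$. Moreover, if $\mu(A)=e^{-\alpha^2/2}$ and $\mu(B)=e^{-\beta^2/2}$ with $\alpha,\beta>0$, then
\[
R_{2t}(A\times B)\ge\exp\Big(-\frac{\alpha^2+2\rho\alpha\beta+\beta^2}{2(1-\rho^2)}\Big).
\]
\end{cor}

\begin{proof}
By Lemma \ref{holder}, the first claim says that $\int gP_{2t}f\,\De\mu\ge\|f\|_p\|g\|_r$ whenever $p,r<1$ and $(1-p)(1-r)=\rho^2$. This is symmetric in $p$ and $r$, so we may assume that $p\ge1-\rho$ and apply Theorem \ref{mono}. For the second claim, let $f\downarrow\mathbf 1_A$ and $g\downarrow\mathbf 1_B$, with $1/p=(1+\rho\beta/\alpha)/(1-\rho^2)$ and $1/r=(1+\rho\alpha/\beta)/(1-\rho^2)$.
\end{proof}

When entropy decay is known at all times, only the delay has to be doubled.

\begin{theorem}[Delayed entropy decay]\label{delay}
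Let $\lambda>0$ and $s_0\ge0$, and suppose that $\eta(s)\le e^{-\lambda(s-s_0)}$ for all $s\ge0$. Then for all $q<p<1$ and $f>0$,
\begin{equation}\label{delayed}
\|P_tf\|_q\ge\|f\|_p\qquad\text{whenever}\qquad t\ge2s_0+\frac1\lambda\log\frac{1-q}{1-p}.
\end{equation}
Conversely, \eqref{delayed} implies $\eta(s)\le e^{-\lambda(s-2s_0)}$ for all $s\ge0$.
\end{theorem}

\begin{proof}
First let $0<q<p<1$ and $T=\lambda^{-1}\log\frac{1-q}{1-p}$. For $0\le u\le T$ set
\[
y=(1-p)e^{\lambda u},\quad K=\frac{1+y}{1-y},\quad G_u=\gamma(K)=\frac{y^2}{1-y^2},\quad A_u=\frac y{1-y},\quad s(u)=s_0+\int_0^uK .
\]
Fix $\nu$ of full support, and put $H_u=H(\nu P_{s(u)})$ and $M_u=e^{-\lambda(s(u)-s_0)}H(\nu)$. By assumption $H_u\le M_u$. Follow the heat flow for time $s_0$, apply Lemma \ref{heat}, and integrate by parts:
\[
F_{s_0+T}(\nu,\nu P_{s(T)})+A_TH_T\le G_0H_0+\int_0^TH_u\,\De G_u+(A_T-G_T)H_T .
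\]
Since $G$ increases and $G\le A$, we may replace $H$ by $M$ on the right. Integrating by parts again, the right side becomes $A_TM_T-\int_0^TG_u\,\De M_u$. This equals $A_0H(\nu)$, because
\[
(AM)'=GM'=-\frac{\lambda y^2}{(1-y)^2}\,M .
\]
As $A_0=1/p-1$ and $A_T=1/q-1$, Lemma \ref{duality} gives $\|P_{s_0+T}f\|_q\ge\|f\|_p$.

The case $q=0$ follows by continuity, and the case $q<p\le0$ by Lemma \ref{holder} and reversibility. If $q<0<p$, put $r=q/(q-1)$ and apply Lemma \ref{duality}(iii) with
\[
t_1=s_0+\frac1\lambda\log\frac1{1-p},\qquad t_2=s_0+\frac1\lambda\log\frac1{1-r}.
\]
Since $1/(1-r)=1-q$, this proves \eqref{delayed}.

For the converse, let $p,q\to1$ with $(1-p)/(1-q)$ fixed, and use that the derivative of $\|f\|_p$ at $p=1$ is $\Ent(f)$.
\end{proof}

\subsection{Optimality of the factor two}

\begin{theorem}\label{sharp}
For every $C\in[1,2)$ there are $\rho\in(0,1)$, $t>0$ and a finite birth and death chain for which $\HC(1,\rho,t)$ holds and $\HC(1-\rho,\rho,Ct)$ fails. Likewise, $2s_0$ cannot be replaced by $Cs_0$ in \eqref{delayed}.
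\end{theorem}

\begin{proof}
Fix $\ve\in(0,1)$ with $C(1+\ve)<2(1-\ve)$, and let $\rho=\ve^2/32$. On $\{-N,\dots,N\}$ consider the nearest neighbour chain in which steps towards $0$ have rate $2$ and steps away from $0$ have rate $1$. It is reversible for $\mu(x)=2^{-|x|}\mu(0)$, and $\mu(0)\ge1/3$.

The hitting time $T$ of $0$ from $N$ is a sum of independent passage times $S_k$ from $k$ to $k-1$. Their means are $1-2^{-(N-k+1)}$, so $\mathbb ET\ge N-1$. Each $S_k$ is stochastically dominated by the passage time $S$ of the walk with no barrier at $N$. The latter has $\mathbb ES=1$, $\mathbb ES^2=4$ and a finite exponential moment. Choose $\lambda>0$, depending only on $\ve$, such that $\mathbb Ee^{\lambda S}\le e^{\lambda(1+\ve)}$. We also have $\mathbb Ee^{-\theta S_k}\le\exp(-\theta\,\mathbb ES_k+2\theta^2)$ for $\theta=\ve/4$. Markov's inequality gives
\begin{equation}\label{tails}
\mathbb P(T>s)\le e^{-\lambda(s-(1+\ve)N)},\qquad\mathbb P\big(T\le(1-\ve)N\big)\le2e^{-\ve^2N/8}.
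\end{equation}

Two copies of the chain can be coupled so that their absolute values keep their order. Both are at $0$ when the larger one first reaches $0$, and from then on we let them move together. By Theorem \ref{dob} and \eqref{tails},
\[
\eta(s)\le e^{-\lambda(s-s_0)},\qquad s_0=(1+\ve)N .
\]
In particular $\HC(1,\rho,t)$ holds for $t=s_0+2\ell/\lambda$.

Let $k_s(x,y)=P_s(x,y)/\mu(y)$. By reversibility, $k_u(0,z)\le1/\mu(0)\le3$ for all $u$ and $z$. The strong Markov property then gives $k_s(N,z)\le3\,\mathbb P(T\le s)$ for $z\le0$. The same bound holds for $k_s(-N,z)$ when $z\ge0$. For $s=(1-\ve)N$ we deduce
\[
k_{2s}(N,-N)=\sum_z\mu(z)\,k_s(N,z)\,k_s(-N,z)\le6\,\mathbb P(T\le s)\le12\,e^{-\ve^2N/8}.
\]

On the other hand, $\HC(1-\rho,\rho,2s)$ says that $\int gP_{2s}f\,\De\mu\ge\|f\|_{1-\rho}\|g\|_{1-\rho}$. Letting $f$ and $g$ decrease to the indicators of $N$ and $-N$, it would imply
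\[
k_{2s}(N,-N)\ge\mu(N)^{2\rho/(1-\rho)}\ge\big(2^{-N}/3\big)^{2\rho/(1-\rho)} .
\]
Since $2\rho\log2/(1-\rho)<\ve^2/8$, this is false for large $N$. So $\HC(1-\rho,\rho,\cdot)$ fails at all times up to $2(1-\ve)N$. For large $N$ these include $Ct$ and $Cs_0+2\ell/\lambda$.
\end{proof}

\begin{remark}
The case $C=1$ shows that monotonicity fails at equal times. Optimality refers to a factor valid for all $\rho$, $p$ and $p_0$. We have not determined the best factor for each fixed choice of these parameters.
\end{remark}

\section{Appendix}

The following classical facts were used above. They are stated for a finite space.

\begin{lemma}[Variational formula]\label{gibbs}
For $f>0$ and $p>0$,
\[
\log\|f\|_p=\max_\nu\Big\{\int\log f\,\De\nu-\frac{H(\nu)}p\Big\},
\]
and the maximum is attained when $\nu$ is proportional to $f^p\mu$.
\end{lemma}

\begin{lemma}[Reverse H\"older duality]\label{holder}
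Let $q<1$ and $r=q/(q-1)$. For $f>0$,
\[
\|f\|_q=\min\Big\{\int fg\,\De\mu:\ g>0,\ \|g\|_r=1\Big\}.
\]
\end{lemma}

See \cite{Bor,MOS}.

\begin{theorem}[The Schr\"odinger problem]\label{schr}
Suppose that $R_t$ is strictly positive. Then \eqref{dual} holds for all $\nu,\nu'$. If $\nu$ and $\nu'$ have full support, the optimal coupling has the form $u(x)v(y)R_t(x,y)$ with $u,v>0$.
\end{theorem}

On a finite space both statements follow from Lagrange duality; see \cite{Leo}.

\begin{theorem}[Entropy and total variation contraction]\label{dob}
For every $t\ge0$,
\[
\eta(t)\le\max_{x,x'}\ \frac12\sum_y\big|P_t(x,y)-P_t(x',y)\big| .
\]
\end{theorem}

This is proved in \cite{Coh}.

\end{document}
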